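# The exact worst-case rate of windowed Anderson acceleration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case convergence factor of Anderson acceleration AA($m$), for every window size $m$, on symmetric iteration matrices with spectrum in $[0,w]$. The factor is below $w$, but it never falls below $w/(2-w)$. Thus no finite sliding window attains the square-root speed-up of GMRES, and the alternating Anderson–Picard method with memory two has a better worst-case rate than AA($m$) for every $m$. The worst case is taken over initial windows. The same factor is sharp for the usual one-point start once the problem is perturbed arbitrarily slightly. For nonsymmetric and noncontractive matrices, we express the large-memory limit of the worst-case factor through a conformal map onto the polar of the numerical range. We also find the exact range of convergent damping parameters, and show that none of them gives an accelerated rate.

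## 1. Introduction

Let $g:\mathbb R^d\to\mathbb R^d$ and $m\ge1$. Write $r_j=g(x_j)-x_j$. A *run* of AA($m$) [1, 2] starts from points $x_{-s},\dots,x_0$, where $0\le s\le m$. It is *standard* if $s=0$. At step $k\ge0$, put $I_k=\{\max(k-m,-s),\dots,k\}$ and choose coefficients with sum one that minimize the Euclidean norm of
$$y_k=\sum_{j\in I_k}\alpha_jr_j .$$
Then set $x_{k+1}=\sum_{j\in I_k}\alpha_jg(x_j)$. The *rate* of the run is $\limsup_k\|r_k\|^{1/k}$.

For a compact convex set $\Omega\subset\{\operatorname{Re}\lambda<1\}$, symmetric about the real axis, let $R_m(\Omega)$ be the supremum of the rates of all runs, in all dimensions, for affine maps $g(x)=Wx+f$ with the numerical range of $W$ in $\Omega$. When $\Omega$ is a real interval, these are the symmetric matrices with spectrum in $\Omega$.

### Previous results

With unlimited memory, AA is essentially GMRES [2], whose worst-case factor on $[0,w]$ is $1-\Theta(\sqrt{1-w})$. The basic question is how much of this speed survives with a sliding window.

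- Toth and Kelley [3] proved that the rate is at most $\|W\|$. Evans, Pollock, Rebholz and Xiao [4] refined the one-step estimate by a gain that is known only a posteriori.
- De Sterck and He [5] found optimal rates for stationary versions of AA, and observed similar speed for AA itself in experiments.
- Garner, Lerman and Zhang [7] proved a strict improvement for symmetric $W$. Their explicit bound does not depend on $m$; for $W=wI$ it is $w(2-w)^{-1/4}$. They conjectured that it can be improved, and expected a dependence on $m$.
- Lerman and Zhang [8] characterized the contractions for which every standard run has rate below $\|W\|$. They gave bounds through polynomial certificates and the numerical radius, and examples in which the gain is zero or small. They left open whether fixed memory attains square-root gains on cusped spectral regions, where stationary methods do.
- Quartz, Liu and De Sterck [9] settled global convergence for nonlinear contractions, and proved an improved local rate for AA(1).

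Feng, Laiu and Strohmer [10] analyzed the alternating Anderson–Picard method AAP($s$), which takes $s$ Picard steps between Anderson steps. They were motivated by reports that using Anderson steps less often can improve performance. De Sterck, He and Krzysik [6] noted the absence of any general theory comparing sliding windows with restarts.

To my knowledge, $R_m([0,w])$ was not known for any $m\ge1$.

### New results

For $0<w<1$, let $\varphi$ be the unique number in $\big(\frac{\pi}{m+3},\frac{\pi}{m+2}\big)$ satisfying the first equation below, and define $\rho_m(w)\in(0,1)$ by the second:
$$\frac{\sin((m+2)\varphi)}{\sin\varphi}=1-w,\qquad 
\rho_m(w)=-\frac{\cos((m+3)\varphi/2)}{\cos((m+1)\varphi/2)}.\tag{1}$$

**Theorem 1 (exact rate).** $R_m([0,w])=\rho_m(w)$. More precisely:

(a) If $W$ is symmetric with spectrum in $[0,w]$, every run satisfies $\|r_k\|\le C_m\,\rho_m(w)^k\|r_0\|$, where $C_m$ depends only on $m$.

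(b) For $W=wI$ on $\mathbb R^{m+1}$, some run satisfies $\|r_k\|=\rho_m(w)^k\|r_0\|\ne0$ for all $k$.

One has $\rho_1(w)=w/\sqrt{2-w}$, and $\rho_m(w)$ decreases strictly to $w/(2-w)$ as $m\to\infty$. As $w\to1$,
$$1-\rho_m(w)\sim\Big(1+\cos\frac{\pi}{m+2}\Big)(1-w).$$

On ill-conditioned problems, the worst-case speed-up over Picard iteration is therefore $1.5$ for $m=1$, about $1.71$ for $m=2$, and less than $2$ for every $m$.

**Corollary 2.** On symmetric matrices with spectrum in $[0,w]$, the worst-case rate of undamped AAP(2) per evaluation of $g$ is strictly smaller than $R_m([0,w])$, for every $m$ and every $w\in(0,1)$.

The run in Theorem 1(b) starts from a full window. The next result shows that the standard start does not avoid it in any robust sense.

**Theorem 3 (standard start).** Let $\rho=\rho_m(w)$, let $S=\operatorname{diag}(w,\dots,w,0)$ on $\mathbb R^{m+2}$, and let $\delta>0$.

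(a) There is $c>0$ with the following property. For every $k>m$, some diagonalizable $W$, with spectrum in $[0,w]$ and $\|W-S\|\le\delta$, has a standard run with
$$\|r_k\|\ge c\,k^{-2m}\rho^k\|r_0\|>0 .$$

(b) There is a $C^\infty$ gradient map $g$, with $\|g'-S\|\le\delta$ everywhere and $g(x)=Sx$ near $0$, that has a standard run with bounded coefficients and $\|r_{k+1}\|=\rho\|r_k\|\neq0$ for all $k\ge2m+2$.

(c) Conversely, if $\sigma>\rho$, then $\|r_k\|\le C\sigma^k\|r_0\|$ holds uniformly for all $W$ sufficiently close to a symmetric matrix with spectrum in $[0,w]$. If $g$ is differentiable at a fixed point, with such a symmetric derivative there, then every run that converges to this point with bounded coefficients has rate at most $\rho$.

For small $\delta$, the map in (b) is a gradient step for a smooth strongly convex function.

**Theorem 4 (general matrices).** Suppose that $0$ is interior to $\Omega$, or that $\Omega=[a,b]$ with $a<0<b$. Let $\Psi$ map the unit disc conformally onto
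$$\Omega^\circ=\{\zeta:\operatorname{Re}(\lambda\zeta)<1\text{ for all }\lambda\in\Omega\},$$
with $\Psi(0)=0$ and $\Psi'(0)>0$. Then
$$\lim_{m\to\infty}R_m(\Omega)=\Psi^{-1}(1)<1 .$$
In particular, $R_m([-w,w])\to\tan(\pi w/4)$.

No contractivity is assumed here.

Finally, apply AA with a constant damping parameter $\beta>0$ to a symmetric system $Ax=f$ with spectrum in $[\mu,L]\subset(0,\infty)$. This is the case $W=I-\beta A$. Put $\kappa=L/\mu$ and $\Omega_\beta=[1-\beta L,1-\beta\mu]$.

**Theorem 5 (damping).**

(a) $R_m(\Omega_\beta)<1$ if and only if $\beta L<m+2$.

(b) For every $m$ and every $\beta$, $\;R_m(\Omega_\beta)\ge\dfrac{\kappa-9}{\kappa+9}$.

For comparison, optimally damped Picard iteration has rate $(\kappa-1)/(\kappa+1)$.

**Scope.** These are worst-case statements, and typical runs may be faster. All upper bounds include standard runs. The lower bounds in Theorems 1, 4 and 5 use full initial windows, as in the general form of AA in [6]. In Theorem 3(a), the matrix depends on $k$ and is slightly nonsymmetric. I do not determine the worst asymptotic rate when the map is exactly affine, exactly symmetric, and the start is standard.

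## 2. Upper bounds

Throughout, $n=m+1$ and $N=m+2$.

The vector $y_k$ is the point of least norm in the affine hull of the window. Hence $\langle y_k,r_j\rangle=\|y_k\|^2$ for $j\in I_k$, and $\|y_k\|\le\|r_k\|$. For affine $g$ we also have $r_{k+1}=Wy_k$. These well-known facts give
$$\langle y_k,Wy_j\rangle=\|y_k\|^2\qquad(0\le j<k\le j+n).\tag{2}$$
The coefficients $\alpha_j$ do not appear in (2).

### 2.1 Proof of Theorem 1(a)

Write $\rho=\rho_m(w)$ and $\Delta=1+2\rho\cos\varphi+\rho^2$. The definition of $\rho$ gives
$$1+\rho e^{i\varphi}=\frac{\sin\varphi}{\cos(n\varphi/2)}\,e^{i((n+2)\varphi-\pi)/2},\qquad 
1-\rho^2=\frac{\sin(N\varphi)\sin\varphi}{\cos^2(n\varphi/2)}.\tag{3}$$
Consequently,
$$1-w=\frac{1-\rho^2}{\Delta},\qquad w=\frac{2\rho(\rho+\cos\varphi)}{\Delta}.\tag{4}$$

The expression $(1-\rho^2)/\Delta$ decreases in both $\rho$ and $\cos\varphi>0$. As $m$ increases, $\varphi$ decreases strictly to $0$. Hence $\rho_m(w)$ decreases strictly to $w/(2-w)$. As $w\to1$, we have $\varphi\to\pi/N$, and (4) gives the stated asymptotics. The formula for $m=1$ follows directly from (1).

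Set
$$a_j=(j-n/2)\varphi,\qquad T_j=(-1)^j\cos a_j,\qquad b_j=\sin((j+1)\varphi)\sin((n-j)\varphi).$$
Then $b_0,\dots,b_m>0$, $b_{-1}=b_n=0$, and $b_j-b_{j-1}=\sin\varphi\,\sin((n-2j)\varphi)$. The choice of $T$ comes from the classical eigenvectors of the Kac–Murdock–Szegő matrix $[\rho^{|i-j|}]$; see [12].

Let $U_j=\sum_{0\le i<j}\rho^{j-i}T_i$. Then
$$U_j=-(-1)^j\frac{\rho}{\Delta}\big(\cos(a_j-\varphi)+\rho\cos a_j\big).$$
Indeed, the right side vanishes at $j=0$ by (1), and satisfies $U_{j+1}=\rho(U_j+T_j)$. Together with (4), this gives
$$T_j(wT_j+2U_j)=\frac{\rho}{\Delta}(b_j-b_{j-1})\qquad(0\le j\le n).\tag{5}$$

Define
$$u_k=\rho^{-k}y_k,\qquad \mathcal L_k=\sum_{j=0}^m b_j\|u_{k+j}\|^2,\qquad v=\sum_{j=0}^nT_ju_{k+j}.$$
Expand $\langle v,Wv\rangle$, using (2) for the off-diagonal terms and $W\preceq wI$ for the diagonal terms. Since $W\succeq0$,
$$0\le\langle v,Wv\rangle\le\sum_{j=0}^nT_j(wT_j+2U_j)\|u_{k+j}\|^2=\frac{\rho}{\Delta}(\mathcal L_k-\mathcal L_{k+1}).$$
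Thus $\|u_k\|^2\le\mathcal L_0/b_0$.

We have $\|y_j\|\le w^j\|r_0\|$ and $w<2\rho$. Also $\sin(n\varphi)\ge\sin\varphi$, so $b_j/b_0\le(j+1)(n-j)$. Hence $\mathcal L_0/b_0$ is at most $\|r_0\|^2$ times a constant depending only on $m$. Since $\|r_{k+1}\|\le2\rho\|y_k\|$, part (a) follows. ∎

### 2.2 Multipliers

Call a real polynomial $p(z)=\sum_{l=1}^nt_lz^l$ a *multiplier* for $\Omega$ if $\operatorname{Re}(\lambda p(z))\le1$ for all $\lambda\in\Omega$ and $|z|=1$. The following argument is in the spirit of integral quadratic constraints [11].

**Proposition 6.** Let $p$ be a multiplier for $\Omega$, and suppose that $p(\sigma)>1$, where $0<\sigma<1$.

(a) If $W$ has numerical range in $\Omega$, every run satisfies $\|r_k\|\le C\sigma^k\|r_0\|$, where $C$ depends only on $m,p,\sigma,\Omega$.

(b) Suppose that $g(x_*)=x_*$ and that $W=g'(x_*)$ exists and has numerical range in $\Omega$. Then every run converging to $x_*$ with bounded coefficients has rate at most $\sigma$.

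*Proof.* Fix $K\ge n$. Put $u_k=\sigma^{-k}y_k$ for $0\le k\le K$ and $u_k=0$ otherwise. Let $\hat u(z)=\sum u_kz^k$. By Parseval's identity,
$$\sum_{l=1}^nt_l\sum_k\langle u_k,Wu_{k-l}\rangle
=\int_{|z|=1}\operatorname{Re}\big(p(z)\langle W\hat u,\hat u\rangle\big)\frac{|dz|}{2\pi}\le\sum_k\|u_k\|^2 .$$
By (2), the left side equals $\sum_k\|u_k\|^2\sum_{l\le\min(k,n)}t_l\sigma^l$. Therefore
$$(p(\sigma)-1)\sum_{k=0}^K\|u_k\|^2\le C\sum_{k<n}\|u_k\|^2 .$$
Since $\|y_k\|\le\|W\|^k\|r_0\|$ and $\|W\|\le2\max_\Omega|\lambda|$, this proves (a).

In (b), $I-W$ is invertible, so $\|r_j\|$ is comparable to $\|x_j-x_*\|$ for large $j$. Fix $\eta>0$. Differentiability and the coefficient bound give, after a shift of the index,
$$r_{k+1}=Wy_k+\xi_k,\qquad\|\xi_k\|\le\eta\max_{j\in I_k}\|r_j\|\qquad(k\ge0).$$
The right side of (2) acquires the term $-\langle y_k,\xi_j\rangle$.

Let $Y_K$ and $X_K$ be the $\ell^2$ norms of $(\sigma^{-k}y_k)_{0\le k\le K}$ and $(\sigma^{-k}\xi_k)_{0\le k\le K}$. The preceding calculation and the bound on $\xi_k$ give
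$$Y_K^2\le C_1+C_2Y_KX_K,\qquad X_K\le C_2\eta\,(C_1+Y_K+X_K).$$
Here $C_1$ is independent of $K$, and $C_2$ is independent of both $K$ and $\eta$. For small $\eta$, it follows that $Y_K$ and $X_K$ are bounded. ∎

**Proof of Theorem 3(c).** With $\tau=\sum_{j=0}^nT_j^2$, put
$$p(z)=-\frac{2}{w\tau}\sum_{0\le i<j\le n}T_iT_jz^{j-i}.$$
On the unit circle, $1-w\operatorname{Re}p=|\sum T_jz^j|^2/\tau\ge0$. So $p$ is a multiplier for $[0,w]$. Summing (5) gives $p(\rho)=1$. The symmetry $(i,j)\mapsto(n-j,n-i)$ and (5) give
$$\sum_{i<j}(j-i)T_iT_j\rho^{j-i}=\sum_j(2j-n)T_jU_j=-\frac{\rho}{\Delta}\sum_{j=0}^mb_j<0 .$$
Hence $p'(\rho)>0$, and $p(\sigma)>1$ for all $\sigma$ slightly larger than $\rho$.

Moreover, $p/(1+\eta\max_{|z|=1}|p|)$ is a multiplier for the closed $\eta$-neighborhood of $[0,w]$. Both assertions now follow from Proposition 6. ∎

## 3. Rotating runs

Our lower bounds come from runs that rotate and rescale at a constant speed. They generalize the runs in [8] on which AA coincides with Picard iteration. In those runs the rotation is supplied by $W$. Here the least-squares step can supply it, even when $W$ is scalar.

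**Lemma 7.** Let $Z$ be a set of exactly $n$ points on the unit circle, closed under conjugation. For $z\in Z$, let $\nu_z=\nu_{\bar z}>0$ and $\lambda_z=\overline{\lambda_{\bar z}}\notin\{0,1\}$. Suppose that $\rho>0$ and
$$\sum_z\nu_z=1,\qquad\sum_z\nu_z\lambda_zz^l=\rho^l\quad(1\le l\le n).$$
Then a real normal $n\times n$ matrix with eigenvalues $\lambda_z$ has a run with $\|r_k\|=\rho^k\|r_0\|\neq0$. Any $n$ consecutive vectors $y_k$ of this run are linearly independent.

*Proof.* Use the real $n$-dimensional space of functions $f:Z\to\mathbb C$ with $f(\bar z)=\overline{f(z)}$, with the inner product of $L^2(\nu)$. Let $W$ be multiplication by $\lambda_z$. For $k\in\mathbb Z$, put $y_k(z)=(\rho/z)^k$ and $r_{k+1}=Wy_k$. For $1\le l\le n$,
$$\langle Wy_{k-l},y_k\rangle=\rho^{2k-l}\sum_z\nu_z\lambda_zz^l=\|y_k\|^2 .$$
The Vandermonde determinant shows that any $n$ consecutive $y_k$, and hence any $n$ consecutive $r_k$, are independent. So the affine hull of $r_{k-m},\dots,r_k$ is the whole hyperplane $\{f:\langle f,y_k\rangle=\|y_k\|^2\}$. Its point of least norm is $y_k$. Since $I-W$ is invertible, these residuals come from a run. ∎

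If $0\in\Omega$, write $|\omega|_\Omega=\inf\{t>0:\omega\in t\Omega\}$. Suppose that nonzero weights $\omega_z=\overline{\omega_{\bar z}}$ on such a set $Z$ satisfy
$$\sum_z\omega_zz^l=\rho^l\quad(1\le l\le n),\qquad\sum_z|\omega_z|_\Omega\le1.\tag{6}$$
Take $\nu_z$ proportional to $|\omega_z|_\Omega$, and $\lambda_z=\omega_z/\nu_z\in\Omega$. Lemma 7 then gives $R_m(\Omega)\ge\rho$.

Symmetric matrices require real weights. We obtain them by modifying a Szegő quadrature rule [13]. For $0<\rho<1$, put
$$P(\theta)=\frac{1-\rho^2}{|1-\rho e^{i\theta}|^2},\qquad
\Phi(\theta)=N\theta+\int_0^\theta P=(N+1)\theta+2\arg(1-\rho e^{-i\theta}).$$

**Lemma 8.** Let $\gamma\in(0,\pi)$ satisfy $\Phi(\gamma)\in\pi\mathbb Z$, and put $c=P(\gamma)$. Let $Z$ consist of the points $e^{i\theta}\ne e^{\pm i\gamma}$, $-\pi<\theta\le\pi$, with $\Phi(\theta)\equiv\Phi(\gamma)\pmod{2\pi}$. Then $|Z|=n$, and the weights
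$$\omega_{e^{i\theta}}=\frac{P(\theta)-c}{N+P(\theta)}$$
satisfy
$$\sum_z\omega_z=1-c,\qquad\sum_z\omega_zz^l=\rho^l\quad(1\le l\le n).$$
They are positive for $|\theta|<\gamma$ and negative for $|\theta|>\gamma$.

*Proof.* The Blaschke product $B(\zeta)=\zeta^N(\zeta-\rho)/(1-\rho\zeta)$ satisfies $B(e^{i\theta})=e^{i\Phi(\theta)}$. Let $s=B(e^{i\gamma})=\pm1$. The equation $B=s$ has $n+2$ simple roots, all on the circle, and these include $e^{\pm i\gamma}$. At each root, $\zeta B'(\zeta)=s(N+P)$.

For $0\le l\le n$, consider
$$\frac{s\,\zeta^{l-1}}{B(\zeta)-s}\left(\frac{(1-\rho^2)\zeta}{(\zeta-\rho)(1-\rho\zeta)}-c\right).$$
This function is $O(\zeta^{-2})$ at infinity. It is regular at $1/\rho$ and at $e^{\pm i\gamma}$. Its residue is $\omega_zz^l$ at $z\in Z$ and $-\rho^l$ at $\rho$. At $0$ its residue is $c$ if $l=0$, and zero otherwise. The residues sum to zero, which proves the identities. The signs follow because $P$ is even and strictly decreasing on $[0,\pi]$. ∎

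**Proof of Theorem 1(b).** Take $\rho=\rho_m(w)$ and $\gamma=\pi-\varphi$. By (3), $\Phi(\gamma)=N\pi$. Since $\Phi(\pi)=(N+1)\pi$, there is no node with $|\theta|>\gamma$. So all weights are positive. By (4), their sum is $1-P(\gamma)=w$. Apply Lemma 7 with $\lambda_z=w$ and $\nu_z=\omega_z/w$. ∎

**Proof of Corollary 2.** One cycle of AAP(2) uses three evaluations of $g$. It replaces $r$ by $Wq(W)r$, where $q$ minimizes $\|q(W)r\|$ among polynomials of degree at most two with $q(1)=1$. Comparison with the Chebyshev polynomial of $[0,w]$ bounds the factor per cycle by
$$\frac{w^3}{8-8w+w^2}.$$
Since $8-8w+w^2-(2-w)^3=w(1-w)(4-w)>0$, this is less than $(w/(2-w))^3<\rho_m(w)^3$. ∎

## 4. General matrices and damping

### 4.1 Proof of Theorem 4

The map $\Psi$ has real Taylor coefficients and is increasing on $(-1,1)$. Since $1\in\Omega^\circ$, the number $\rho_\infty=\Psi^{-1}(1)$ lies in $(0,1)$. Write $\Psi_t(z)=\Psi(tz)$ for $0<t<1$.

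*Upper bound.* Let $\rho_\infty<\sigma<1$. For $t$ near $1$, we have $\Psi_t(\sigma)>1$, and $\Psi_t$ maps the closed disc into a compact subset of $\Omega^\circ$. A Taylor polynomial of sufficiently high degree has the same two properties. Proposition 6 gives $R_m(\Omega)\le\sigma$ for all large $m$.

For the lower bound, fix $0<\rho<\rho_\infty$. We verify (6) for all large $m$.

*The interval case.* Here $\Omega^\circ$ is the strip $1/a<\operatorname{Re}\zeta<1/b$. The bounded harmonic function $\operatorname{Re}\Psi$ has boundary value $1/b$ on an arc $|\theta|<\gamma_*$, and $1/a$ on the complementary arc.

Since $\Phi'>N$, we may apply Lemma 8 with $\gamma\to\gamma_*$ as $m\to\infty$. Convergence of Riemann sums and the Poisson formula give
$$\sum_z|\omega_z|_\Omega\longrightarrow\int_{-\pi}^{\pi}\big(P(\theta)-P(\gamma_*)\big)\operatorname{Re}\Psi(e^{i\theta})\frac{d\theta}{2\pi}=\Psi(\rho)<1 .$$
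For $[-w,w]$, we have $\Psi(z)=\frac{4}{\pi w}\arctan z$, which gives the stated value.

*The case where $0$ is interior.* Now $\Omega^\circ$ is bounded, and $|\omega|_\Omega=\sup_{\zeta\in\Omega^\circ}\operatorname{Re}(\omega\zeta)$ is continuous on $\mathbb C$. The image $D_t$ of the disc under $\Psi_t$ is convex, because a conformal map onto a convex domain maps concentric discs onto convex domains [14]. Choose $\eta>0$ with $(1+\eta)\Psi(\rho)<1$. Then choose $t$ with $\Omega^\circ\subset(1+\eta)D_t$.

For $h$ analytic and zero-free on the closed disc, put
$$\omega_h(z)=\frac{\rho\,h(\rho)}{(z-\rho)h(z)} .$$
If $h(z)=(1-\rho z)\Psi_t'(z)$, then on the circle $\omega_h=\rho\Psi_t'(\rho)P/(z\Psi_t')$. The outer normal of $D_t$ at $\Psi_t(z)$ is $z\Psi_t'(z)$. Hence $\operatorname{Re}(\omega_h(z)\zeta)$ is maximized over $\overline{D_t}$ at $\zeta=\Psi_t(z)$. By the Poisson formula,
$$\int|\omega_h|_\Omega\frac{d\theta}{2\pi}
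\le(1+\eta)\rho\Psi_t'(\rho)\int P\operatorname{Re}\frac{\Psi_t}{z\Psi_t'}\frac{d\theta}{2\pi}
=(1+\eta)\Psi_t(\rho)<1 .$$
Replace $h$ by a real Taylor polynomial that is zero-free on the closed disc and keeps the left side below $1$.

For large $n$, let $Q(z)=z^nh(1/z)-h(z)$. On the circle, $Q=0$ means $n\theta-2\arg h(e^{i\theta})\in2\pi\mathbb Z$. So $Q$ has $n$ simple zeros there, and they become equidistributed as $n\to\infty$. Lagrange interpolation of $\zeta^{l-1}$ at these zeros shows that the nonzero weights
$$\omega_z=\frac{\rho\,Q(\rho)}{(\rho-z)\,zQ'(z)}$$
satisfy the equalities in (6).

Finally, $Q(\rho)\to-h(\rho)$, and $zQ'(z)=nh(z)+O(1)$ at the zeros. Hence $n\omega_z=\omega_h(z)+o(1)$ uniformly. The inequality in (6) therefore holds for large $n$. ∎

### 4.2 Proof of Theorem 5

We first treat $W=\lambda I$ with $\lambda<0$. Let $\Lambda(\rho)$ be the Perron eigenvalue of $K(\rho)=[\rho^{|i-j|}]_{i,j=0}^n$ for $\rho>0$. It is simple, and it increases continuously from $1$ to $\infty$. Also $\Lambda(1)=N$, and row sums give $\Lambda(\rho)\le(1+\rho)/(1-\rho)$ for $\rho<1$.

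Choose $\rho$ with $\Lambda(\rho)=1-\lambda$. Then $I+(K(\rho)-I)/\lambda$ is a positive semidefinite Toeplitz matrix of order $n+1$ and rank $n$. By Carathéodory's theorem [12], such a matrix is the moment matrix of a unique positive measure with exactly $n$ atoms on the circle. Here the measure has mass one, and uniqueness makes it invariant under conjugation. Lemma 7 gives a run of rate $\rho$.

Taking $\lambda=1-\beta L$, we obtain
$$R_m(\Omega_\beta)\ge\frac{\beta L-1}{\beta L+1}\quad\text{if }\beta L>1,\qquad 
R_m(\Omega_\beta)\ge1\quad\text{if }\beta L\ge N.\tag{7}$$

**(a)** By (7), only $\beta L<N$ remains. Then $\Omega_\beta\subset[-\vartheta n,\vartheta]$ for some $\vartheta\in(0,1)$. Put
$$p_0(z)=\frac2n\sum_{l=1}^n\Big(1-\frac lN\Big)z^l .$$
Then $p_0(1)=1$. Positivity of the Fejér kernel gives $-1/n\le\operatorname{Re}p_0\le1$ on the circle. Thus $p_0/\vartheta$ is a multiplier for $\Omega_\beta$, and it exceeds $1$ at some $\sigma<1$. Apply Proposition 6.

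**(b)** We may assume $\kappa>9$. Put $D=9/\kappa$, $\rho=(1-D)/(1+D)$ and $t=1/(\beta L)$. The endpoints of $\Omega_\beta$ are
$$a=1-\frac1t,\qquad b=1-\frac{D}{9t}.$$

If $t\le\max(D,1/N)$, the claim follows from (7). Otherwise $0<b<1$. If also $t\ge1/9$, Theorem 1(b) gives $R_m(\Omega_\beta)\ge b/(2-b)\ge\rho$.

It remains to treat $\max(D,1/N)<t<1/9$. Since $\Phi'>N>1/t$, we can choose $\gamma\in[2\pi t,3\pi t]$ in Lemma 8. Let $M$ be the total absolute value of the negative weights. The inequality in (6) reads
$$\frac{1-c+M}{b}+\frac{M}{|a|}\le1 .$$
Since $b<1$ and $1+1/|a|=1/(1-t)$, it suffices to show
$$c(1-t)-M\ge\frac{D}{9t}.\tag{8}$$

Regard $(c-P)/(N+P)$, for $\gamma\le\theta\le2\pi-\gamma$, as a function of $u=\Phi(\theta)$. It is nonnegative, unimodal, and at most $c/N$. The number $M$ is the sum of its values on a grid of spacing $2\pi$. Such a sum is at most the maximum of the function plus its integral divided by $2\pi$. Hence
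$$M\le\frac cN+\frac1\pi\int_\gamma^\pi(c-P)\,d\theta .$$
Because $\gamma/\pi\ge t+1/N$, this gives
$$c(1-t)-M\ge\frac1\pi\int_\gamma^\pi P\,d\theta=\frac2\pi\arctan\Big(D\cot\frac\gamma2\Big).$$

Now $\gamma/2\le3\pi t/2\le\pi/6$, and $x\cot x$ is decreasing. Therefore $D\cot(\gamma/2)\ge X$, where $X=\sqrt3D/(9t)<0.2$. We have $\arctan X\ge0.98X$ and $\frac2\pi\cdot0.98\sqrt3>1$. This proves (8). ∎

## 5. Reaching the worst case from a standard start

Let $\rho=\rho_m(w)$, and assume without loss of generality that $\delta<1-w$. We first show that the run of Theorem 1(b) is linearly neutrally stable. We then steer a standard run close to it.

### 5.1 Dynamics of the norms

Suppose that $y_0,\dots,y_m\in\mathbb R^n$ satisfy (2) with $W=wI$. Put $Y_j=\|y_j\|^2$. Their Gram matrix $\Gamma$ is then
$$\Gamma_{jj}=Y_j,\qquad\Gamma_{ij}=Y_{\max(i,j)}/w\quad(i\ne j).\tag{9}$$
If $\Gamma$ is invertible, the point $y_n$ of least norm in the affine hull of $wy_0,\dots,wy_m$ satisfies
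$$Y_n=w^2/(\mathbf 1^T\Gamma^{-1}\mathbf 1).\tag{10}$$

Write $q_j=\|y_{j+1}\|/\|y_j\|$. By homogeneity, (10) defines a map
$$F:(q_0,\dots,q_{m-1})\mapsto(q_1,\dots,q_m).$$
The run of Theorem 1(b) shows that $F$ is smooth near $q_*=(\rho,\dots,\rho)$ and fixes $q_*$.

**Lemma 9.** $F'(q_*)$ has $m$ distinct eigenvalues, all of modulus one.

*Proof.* Let $\Gamma^+$ be the matrix (9) with indices $0,\dots,n$. Equation (10) implies $\det\Gamma^+=0$. At $Y_j=\rho^{2j}$, the matrix $\Gamma^+$ is positive semidefinite of rank $n$. For $v_j=\rho^{-j}T_j$, identity (5) gives
$$w\,v^T\Gamma^+v=\frac\rho\Delta\sum_{j=0}^n(b_j-b_{j-1})\rho^{-2j}Y_j .$$
This vanishes at $Y_j=\rho^{2j}$, so $v$ spans the kernel there. The differential of $\det\Gamma^+$ is therefore a nonzero multiple of this linear form in $Y$. Summation by parts turns the linearized relation into $\sum_{j=0}^mb_j\,dq_j=0$. So the eigenvalues are the roots of $\sum_{j=0}^mb_jz^j$.

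At $z=e^{-2i\psi}$, the product $(1-z)\sum b_jz^j$ is a nonvanishing multiple of
$$E(\psi)=2\sum_{j=0}^n\sin((n-2j)\varphi)\sin((n-2j)\psi)
=\frac{\sin N(\psi-\varphi)}{\sin(\psi-\varphi)}-\frac{\sin N(\psi+\varphi)}{\sin(\psi+\varphi)} .$$
For $\psi=l\pi/N$ with $1\le l\le N-1$,
$$E(\psi)=(-1)^{l+1}\sin(N\varphi)\left(\frac1{\sin(\psi-\varphi)}+\frac1{\sin(\psi+\varphi)}\right).$$
These values alternate in sign, because $0<\varphi<\pi/N$. Thus $E$ has $N-2=m$ distinct zeros in $(0,\pi)$. They give $m$ distinct roots on the unit circle. ∎

### 5.2 Steering

Let $e_0,\dots,e_m$ be an orthonormal basis of $H=\operatorname{range}S$. Let $e_*$ be a unit vector in $\ker S$, and write $e_{m+1}=e_0$.

**The target.** For $q$ in a small closed ball about $q_*$, set $Y_0=w^2$ and $Y_{j+1}=q_j^2Y_j$. The matrix (9) is positive definite. Its Cholesky factorization gives vectors
$$\hat y_j\in\operatorname{span}(e_0,\dots,e_j)\qquad(0\le j\le m)$$
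with Gram matrix $\Gamma$ and $\hat y_0=we_0$. They depend smoothly on $q$.

Define $\hat r_0\in H$ by $\langle\hat r_0,\hat y_j\rangle=Y_j$ for $0\le j\le m$, and put $\hat r_{j+1}=w\hat y_j$. Note that $\hat r_0-we_0\in\operatorname{span}(e_1,\dots,e_m)$. For $0\le j\le m$,
$$\operatorname{aff}(\hat r_0,\dots,\hat r_j)+\operatorname{span}(e_{j+1},\dots,e_m)=\{x\in H:\langle x,\hat y_j\rangle=Y_j\}.\tag{11}$$
The left side is contained in the right side by construction. Its dimension is $m$ by induction: passing from $j$ to $j+1$ removes one direction and adds the point $w\hat y_j$, which lies off the previous hyperplane.

Continue the sequences $\hat r_j$ and $\hat y_j$ by running AA($m$) for $wI$ from the window $\hat r_0,\dots,\hat r_m$.

**The matrix and the start.** Let $J$ be the symmetric tridiagonal operator on $H$ with diagonal entries $-2$ and off-diagonal entries $1$, in the ordered basis $e_1,\dots,e_m,e_0$. Fix $s$ so large that $d=(\hat r_0-we_0)/s$ has norm at most $\delta/2$ throughout the ball. With $\vartheta=-w/(1-w)$, define
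$$W|_H=wI+(1-w)\varepsilon J,\qquad We_*=d,\qquad r_0=e_1+s\vartheta^{-m}\varepsilon^me_* .$$
For small $\varepsilon>0$, the matrix $W$ is diagonalizable, has spectrum in $[0,w]$, and satisfies $\|W-S\|\le\delta$. Consider the standard run for $x\mapsto Wx$ with initial residual $r_0$. All error terms below are uniform in $q$.

**The first $n$ steps.** Put $v_j=(1-w)^{-j}(W-wI)^jr_0$. Direct calculation gives
$$v_j=\varepsilon^j\big(J^je_1+O(\varepsilon)\big)\quad(j<m),\qquad
v_m=\varepsilon^m\big(J^me_1+s(e_*-d/w)+O(\varepsilon)\big).$$
Here $J^je_1\in e_{j+1}+\operatorname{span}(e_1,\dots,e_j)$. In particular, $v_0,\dots,v_m$ are linearly independent.

For $j\le m$, we have $\operatorname{aff}(r_0,\dots,r_j)=\operatorname{aff}(v_0,\dots,v_j)$. Indeed, the right side consists of all $p(W)r_0$ with $\deg p\le j$ and $p(1)=1$, so it contains the left side. Each new residual raises the dimension, because $y_i\neq0$ and $\langle y_i,Wy_i\rangle<\|y_i\|^2$.

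The direction space of this hull is $O(\varepsilon)$-close to $\operatorname{span}(e_1,\dots,e_j)$. Projecting $v_j$ onto its orthogonal complement gives
$$y_j=\varepsilon^j(e_{j+1}+O(\varepsilon))\quad(j<m),\qquad y_m=\varepsilon^m(e_0+se_*+O(\varepsilon)).$$
Applying $W$, we obtain
$$r_j=w\varepsilon^{j-1}(e_j+O(\varepsilon))\quad(1\le j\le m),\qquad r_n=\varepsilon^m(\hat r_0+O(\varepsilon)).\tag{12}$$
All residuals after $r_0$ lie in $H$.

**The following steps.** We claim that
$$y_{n+j}=\varepsilon^m(\hat y_j+O(\varepsilon))\qquad(0\le j\le2m).\tag{13}$$
Proceed by induction, and rescale by $\varepsilon^{-m}$. For $j\le m$, the hull at step $n+j$ is generated by the points $r_n,\dots,r_{n+j}$ and the directions $r_i-r_n$ with $j<i\le m$. The rescaled points are $O(\varepsilon)$-close to $\hat r_0,\dots,\hat r_j$. By (12), the normalized directions are $O(\varepsilon)$-close to the $e_i$.

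These limiting points and directions form an affine frame of the hyperplane (11). The point of least norm, and its coordinates in the frame, depend smoothly on the frame. This proves (13) for $j\le m$, and shows that
$$|\alpha_i|\,\|r_i\|=O(\varepsilon^m)\qquad(j<i\le m)\tag{14}$$
at step $n+j$. For $j>m$, the limiting windows are linearly independent when $q$ is near $q_*$, so the same argument applies.

### 5.3 Proof of Theorem 3(a)

Take $q=q_*$. For $i\ge n$, let $q^{(i)}$ be the vector of successive norm ratios of $y_i,\dots,y_{i+m}$. By (13), $q^{(n)}=q_*+O(\varepsilon)$.

On $H$ we have $W=wI+O(\varepsilon)$. By (2), the Gram matrix of $Wy_i,\dots,Wy_{i+m}$ is therefore $w^2\Gamma+O(\varepsilon\|y_i\|^2)$, where $\Gamma$ is formed as in (9) from the actual norms. Thus
$$q^{(i+1)}=F(q^{(i)})+O(\varepsilon)$$
as long as $q^{(i)}$ is near $q_*$.

By Lemma 9, $F'(q_*)$ is an isometry in some norm. Let $\eta_i$ be the distance from $q^{(n+i)}$ to $q_*$ in that norm. Then
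$$\eta_0\le C\varepsilon,\qquad\eta_{i+1}\le\eta_i+C(\eta_i^2+\varepsilon).$$

Given $k>m$, choose $\varepsilon=c_0/k^2$, with $c_0$ small and independent of $k$. Induction gives $\eta_i\le2C\varepsilon(i+1)\le\sqrt\varepsilon$ for $i<k$. Each norm ratio from step $n$ to step $k$ is then at least $\rho(1-1/(2k))$. Hence
$$\|r_k\|\ge\|y_k\|\ge\tfrac12\rho^{k-n}\|y_n\|\ge c_1\varepsilon^m\rho^k .$$
Since $\|r_0\|=1+O(\varepsilon)$, this proves (a). ∎

### 5.4 Proof of Theorem 3(b)

Now let $q$ vary in the ball. Let $x_j=(W-I)^{-1}r_j$ be the iterates constructed in Section 5.2, and put $E_j=(W-S)x_j$ for $0\le j\le m$. Then $\|E_j\|=O(\varepsilon\|x_j\|)$, and $E_j\in H$ for $j\ge1$.

We have $x_1=wx_0+O(\varepsilon)$. By (12), $\|x_{j+1}\|=O(\varepsilon\|x_j\|)$ for $1\le j\le m$. So for a small fixed $\eta>0$, the balls of radius $\eta\|x_j\|$ about $x_0,\dots,x_m$ are disjoint. They lie at distance at least a constant times $\varepsilon^{m-1}$ from the origin.

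Let $\chi$ be smooth and supported in the unit ball, with $\chi(0)=1$. Define
$$g(x)=Sx+\nabla\sum_{j=0}^m\chi\Big(\frac{x-x_j}{\eta\|x_j\|}\Big)\langle E_j,x-x_j\rangle .$$
This is a smooth gradient map. It equals $Sx$ outside the balls, and $\|g'-S\|=O(\varepsilon)$ everywhere.

Since $g(x_j)=Wx_j$ for $j\le m$, the standard run for $g$ from $x_0$ produces the same points $x_0,\dots,x_n$, and (12) still holds. For $k\ge n$, as long as $x_n,\dots,x_{k+1}$ lie outside the balls,
$$r_{k+1}=wy_k-\sum_{j\in I_k,\ j\le m}\alpha_jE_j .$$
By (14), the last sum is $O(\varepsilon^{m+1})$. The induction proving (13) and (14) therefore applies again. It also shows that the new iterates are $O(\varepsilon^m)$, so they do lie outside the balls.

From step $2m+1$ on, the sum is empty. The residual norms then decrease, and the run is exactly a run for $wI$ on $H$.

Let $\Theta_\varepsilon(q)$ be the vector of successive norm ratios of $y_{2m+1},\dots,y_{3m+1}$. It is continuous in $q$. By (13), $\Theta_\varepsilon\to F^m$ uniformly as $\varepsilon\to0$. By Lemma 9, $F^m$ is a local diffeomorphism fixing $q_*$. For a small enough ball, and then small enough $\varepsilon$, the map
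$$q\longmapsto q_*+q-F^{-m}(\Theta_\varepsilon(q))$$
therefore sends the ball into itself.

Brouwer's theorem gives a fixed point $q$, and there $\Theta_\varepsilon(q)=q_*$. For this choice, $\|y_{k+1}\|=\rho\|y_k\|$ for all $k\ge2m+1$. Hence $\|r_{k+1}\|=\rho\|r_k\|$ for all $k\ge2m+2$.

Finally, by (9), the Gram matrices of all later windows are multiples of one invertible matrix. So the coefficients are eventually constant, and in particular bounded. ∎
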